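\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\pv{{\mathfrak p}}
\def\vol{{\rm vol}}
\def\trop{\operatorname{trop}}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}
\def\re{\operatorname{Re}}
\def\PP{{\rm PP}}

\begin{document}
\title{On the structure of the ring of conditions of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazarnovskii identified the ring of numerical equivalence classes of exponential varieties in $\C^n$ with a ring of convex polytopes, taken modulo the kernel of the mixed pseudovolume pairing. We compute this quotient. Two exponential varieties of the same positive dimension are numerically equivalent if and only if their tropical fans agree outside finitely many complex hyperplanes. The kernel is generated by the quadratic relations of the polytope ring, the powers $\Delta^{m+1}$ of polytopes $\Delta$ of complex dimension $m$, and the evident relations of top degree. The weighted fans that represent classes of codimension $k<n$ are exactly the solutions of explicit balancing conditions along faces of codimension at most $\max(k,1)$.
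\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\subsection{Exponential Varieties and Their Ring of Conditions}
Let $V=\C^n$, with a fixed Hermitian metric. An exponential sum is a finite linear combination of functions ${\rm e}^{\lambda(z)}$, $\lambda\in V^*$. Its Newton polytope is the convex hull of its exponents. A finite system of exponential sums defines an \emph{exponential variety} (E-variety). The same equations, read as Laurent polynomials in a basis of the group generated by the exponents, define a subvariety of a complex torus. By the codimension of an E-variety we mean the codimension of this subvariety. All varieties are assumed equidimensional.

In \cite{K24}, B.~Kazarnovskii defined an intersection index of E-varieties. He showed that their numerical equivalence classes span a graded ring $\mathcal C(\C^n)=\mathcal C_0\oplus\dots\oplus\mathcal C_n$, the \emph{ring of conditions} of $\C^n$. His description of this ring uses the following objects:

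$\bullet$ $\mathcal S=\bigoplus\mathcal S_k$, the symmetric algebra of the real vector space of virtual polytopes in $V^*$, where polytopes are taken up to translation;

$\bullet$ $\vol\colon\mathcal S_{2n}\to\R$ and $\pv\colon\mathcal S_n\to\R$, the mixed volume and the mixed pseudovolume (see (\ref{eqPseudo})), extended by zero to the other degrees;

$\bullet$ $J_\vol$ and $J_\pv$, the kernels of the pairings $\vol(\xi\eta)$ and $\pv(\xi\eta)$ on $\mathcal S$.

\noindent
One has $J_\vol\subset J_\pv$. An E-variety $X$ of codimension $k$ determines an element ${\rm nwt}(X)$ of degree $k$ of the polytope ring $\mathfrak S_\vol=\mathcal S/J_\vol$. For a hypersurface, this element is the Newton polytope. The main theorem of \cite{K24} (see \S5 there) states that $X\mapsto{\rm nwt}(X)$ induces an isomorphism
\begin{equation}\label{eqK}
\mathcal C(\C^n)\cong\mathcal S/J_\pv .
\end{equation}

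The ideal $J_\pv$ is defined by infinitely many numerical tests. It is known which monomials $\Delta_1\cdots\Delta_k$ it contains \cite[Corollary 1.3]{K24}. But (\ref{eqK}) does not tell how to recognize equivalent varieties, what the relations of the ring are, or which fans represent its elements. For the ring of conditions of a torus the answers are classical; see \cite{McM,Br,FS,KKE}. Sums with real exponents are treated in \cite{K22}. Here we answer the three questions for arbitrary complex exponents. All results stated in this section are proved in \S\ref{proofs}.

\subsection{Numerical Equivalence}
An element $\xi\in\mathcal S_k$ has a tropical fan $\trop(\xi)$. This is a weighted fan of real dimension $2n-k$ in $V$, depending linearly on the class of $\xi$ in $\mathfrak S_\vol$. For $\xi=\Delta^k$ it consists of the normal cones of the $k$-dimensional faces $\Lambda\subset\Delta$, with weights $k!\,\vol_k(\Lambda)$.

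\begin{definition}
A convex cone in $V$ is \emph{spanning} if it lies in no complex hyperplane. We denote by $\nu(\xi)$ the part of $\trop(\xi)$ formed by the spanning cones. For an E-variety $X$ we put $\nu(X)=\nu({\rm nwt}(X))$.
\end{definition}

\begin{theorem}\label{thmNum}
Let $k<n$ and $\xi\in\mathcal S_k$. Then $\xi\in J_\pv$ if and only if $\nu(\xi)=0$. Thus E-varieties $X,Y$ of codimension $k$ are numerically equivalent if and only if $\nu(X)=\nu(Y)$.
\end{theorem}

In the remaining degree there is nothing to compute, since $\pv$ identifies $\mathcal C_n$ with $\R$.

\begin{corollary}\label{corNum}
{\rm(1)} In codimension $k<n$, numerical equivalence does not depend on the Hermitian metric.

{\rm(2)} For $n\ge2$, two exponential hypersurfaces are numerically equivalent if and only if their Newton polytopes are translates of each other.

{\rm(3)} Let $\Delta$ be a simple polytope of dimension $2n$, let $1\le k\le n/2$, and let $\xi\in\mathcal S_k$ be a polynomial in Minkowski summands of $\Delta$. If $\Delta^{n-2k}\xi=0$ in $\mathcal C(\C^n)$, then $\xi=0$ in $\mathcal C(\C^n)$.
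\end{corollary}

It is noted in \cite[\S1.4, ($\rm R_1$)]{K24} that equivalent hypersurfaces can have different Newton polytopes, even up to translation. By (2), this happens only for $n=1$.

\subsection{Generators and Relations}
Let $\dim_\C\Delta$ be the dimension of the complex affine hull of a polytope $\Delta\subset V^*$.

\begin{theorem}\label{thmRel}
The ideal $J_\pv$ is generated by the following elements, where $\Delta,\Delta_1,\Delta_2$ range over the convex polytopes in $V^*$:

{\rm(a)} $(\Gamma-\Delta_1)(\Gamma-\Delta_2)$, where $\Gamma={\rm conv}(\Delta_1\cup\Delta_2)$;

{\rm(b)} $\Delta^{m+1}$, where $m=\dim_\C\Delta$;

{\rm(c)} $\pv(\Delta_2^n)\,\Delta_1^n-\pv(\Delta_1^n)\,\Delta_2^n$.

\noindent
More precisely, the following holds.

{\rm(1)} The elements {\rm(a)} generate $J_\vol$.

{\rm(2)} The elements {\rm(a)} and {\rm(b)} generate $\ker\nu$, in all degrees.

{\rm(3)} Statement {\rm(2)} becomes false if any one value $m\in\{1,\dots,n\}$ is omitted from {\rm(b)}. In particular, the ideal $J_\pv/J_\vol$ needs generators in each of the degrees $2,\dots,n-1$.
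\end{theorem}

Statement (1) is a form of the known description of $\mathfrak S_\vol$ by piecewise polynomial functions \cite{Br,Est}. The main point is (2). In degrees below $n$, it writes every numerically trivial element of $\mathfrak S_\vol$ as a linear combination of monomials each of which is numerically trivial.

\subsection{Balancing Conditions}
For $\R$-linearly independent $v_1,\dots,v_p\in V$, let $[v_1,\dots,v_p]$ be the cone they generate, with weight $|v_1\wedge\dots\wedge v_p|$. All exterior products are taken over $\R$. Let $\Sigma$ be a simplicial fan with ray generators $v_e$. We identify a cone of $\Sigma$ with the set of indices of its generators. A $p$-dimensional weighted fan on $\Sigma$ is then a sum $T=\sum_\sigma w_\sigma[v_\sigma]$ with real $w_\sigma$. We put $w_\sigma=0$ if $\sigma$ is not a cone of $\Sigma$. Consider the following conditions.

\smallskip
$({\bf B}_0)$ For each spanning cone $\tau\in\Sigma$ of dimension $p-1$, the vector $\sum_{e\notin\tau}w_{\tau\cup e}\,v_e$ lies in the real span of $\tau$.

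\smallskip
$({\bf B}_a)$, $a\ge1$. Let $\tau\in\Sigma$ be any cone of dimension $p-a$ whose complex span $H_0$ has complex codimension $a$. Let $H_0\subsetneq H_1\subsetneq\dots\subsetneq H_a=V$ be any flag of complex subspaces. Then
\begin{equation}\label{eqRes}
r_\tau=\sum_{v_{e_i}\in H_i\setminus H_{i-1}}w_{\tau\cup\{e_1,\dots,e_a\}}\;v_{e_1}\wedge\dots\wedge v_{e_a}
\end{equation}
has zero image in $\bigwedge^a(V/H_0)$.

\smallskip
These conditions do not depend on the choice of $\Sigma$; see Lemma \ref{lmInv}. For $a>2n-p$ there are no cones $\tau$ as in $({\bf B}_a)$.

\begin{theorem}\label{thmBal}
Let $0\le k\le n$, and let $T$ be a weighted fan of dimension $2n-k$ consisting of spanning cones. Then $T=\nu(\xi)$ for some $\xi\in\mathcal S_k$ if and only if $T$ satisfies $({\bf B}_0),\dots,({\bf B}_k)$. Consequently, for $k<n$, the map $\nu$ is an isomorphism of $\mathcal C_k$ onto the space of all such fans.
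\end{theorem}

\begin{example}\label{exB2}
The conditions $({\bf B}_0)$, $({\bf B}_1)$, which concern faces of codimension one, are not sufficient. In $\C^2$ take $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(i,i)$, $v_4=(i,-i)$, and
$$T=[v_1,v_3]+[v_1,v_4]+[v_2,v_3]-[v_2,v_4].$$
Here $({\bf B}_0)$ is vacuous. At the four rays, the vectors $r_\tau$ are $2iv_1$, $2iv_2$, $-iv_3$, $-iv_4$, so $({\bf B}_1)$ holds. For the zero cone and $H_1=\C v_1$ we get $r_\tau=2v_1\wedge iv_1\ne0$, so $({\bf B}_2)$ fails. Adding a multiple of the real plane spanned by $v_2,v_4$ makes all weights positive. The product with $\C^{n-2}$ gives an example of codimension $2$ in $\C^n$.
\end{example}

\begin{remark}
The role of spanning cones goes back to Kazarnovskii's work on the complex Monge--Amp\`ere operator \cite{K14a,K14b}; see also \cite{Sil}. If $h_\Delta$ is the support function of $\Delta$, the current $(dd^ch_\Delta)^k$ records exactly the weights of the spanning cones of $\trop(\Delta^k)$. In this language, Theorem \ref{thmRel}~(2) lists the polynomial identities between the currents $dd^ch_\Delta$. The paper \cite{K14b} introduces exponential tropical varieties and states that they all arise from a construction based on this operator. By Example \ref{exB2}, that statement should not be read as saying that $({\bf B}_0)$ and $({\bf B}_1)$ describe the image of $\nu$. No results on currents are used below.
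\end{remark}

\subsection{Tropical Fans as Linear Functionals}
In \S\ref{fans}, following C.~Lee \cite{Lee}, we encode a tropical fan by a linear functional on a polynomial ring. This functional vanishes on an ideal $(\Theta)$ generated by linear forms. The spanning part of the fan is given by its restriction to the ideal $I$ generated by the monomials of the complex bases among the rays. Thus the kernel of $\nu$ is governed by $I+(\Theta)$, and its image by $I\cap(\Theta)$. These two ideals are computed in \S\ref{ideals}. The first computation splits a fan without spanning cones into fans that have small projections to complex quotients of $V$. Such fans are studied in \S\ref{proj}.

Our results concern real linear combinations of E-varieties. We do not determine which classes contain a single E-variety.

\section{Tropical Fans and the Polytope Ring}\label{fans}

\subsection{Chains}
A \emph{chain} is a finite sum of oriented convex polyhedral cones of equal dimension, with coefficients in $\bigwedge V$. Chains are taken up to subdivision, and reversing an orientation changes the sign. For a finite family $(v_e)_{e\in\sigma}$, choose an order. Let $v_\sigma$ be the exterior product of the family and $\langle v_\sigma\rangle$ the oriented cone it generates. We regard weighted fans as chains by putting $[v_\sigma]=\langle v_\sigma\rangle\otimes v_\sigma$. This does not depend on the order, and it is understood as zero if $v_\sigma=0$. The boundary is
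\begin{equation}\label{eqBd}
\partial[v_\sigma]=\sum_{e\in\sigma}\langle v_{\sigma\setminus e}\rangle\otimes(v_e\wedge v_{\sigma\setminus e}).
\end{equation}
A weighted fan $T$ is \emph{tropical} if $\partial T=0$. For $T=\sum w_\sigma[v_\sigma]$ of dimension $p$ on a simplicial fan, this means that $T$ is \emph{balanced} at every cone $\tau$ of dimension $p-1$: the vector $\sum_{e\notin\tau}w_{\tau\cup e}v_e$ lies in the real span of $\tau$.

For a chain $T$ and a complex subspace $H$, let $T_H$ be the part of $T$ formed by the cones with complex span $H$. This is compatible with subdivision. Put $\partial_HT=(\partial T)_H$.

\begin{lemma}\label{lmInv}
The conditions $({\bf B}_a)$ depend only on the chain $T$.
\end{lemma}
\begin{proof}
Condition $({\bf B}_0)$ says that $\partial_VT=0$. For $a\ge1$, (\ref{eqBd}) gives
\begin{equation}\label{eqIter}
\partial_{H_0}\partial_{H_1}\cdots\partial_{H_{a-1}}(T_{H_a})=\pm\sum_\tau\langle v_\tau\rangle\otimes(r_\tau\wedge v_\tau),
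\end{equation}
where $\tau$ runs over the cones of dimension $p-a$ with complex span $H_0$. The coefficient $r_\tau\wedge v_\tau$ and the real span $L\subset H_0$ of $\tau$ determine the image of $r_\tau$ in $\bigwedge^a(V/L)$ up to a nonzero factor. Hence they determine whether its image in $\bigwedge^a(V/H_0)$ vanishes.
\end{proof}

\subsection{Stresses}
For a finite family $(v_e)_{e\in E}$ of vectors of $V$ we use the following notation:

$\bullet$ $R=\R[x_e\colon e\in E]$, and $x_\sigma=\prod_{e\in\sigma}x_e$ for $\sigma\subset E$;

$\bullet$ $\theta_\lambda=\sum_e\lambda(v_e)x_e$ for a real linear form $\lambda$ on $V$;

$\bullet$ $\Theta\subset R_1$, the space of all $\theta_\lambda$.

\noindent
The support of a monomial is the set of indices of its variables. A \emph{stress} of degree $p$ is a linear functional $\varphi\colon R_p\to\R$ that vanishes on $\Theta R_{p-1}$. Equivalently, for all $f\in R_{p-1}$,
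\begin{equation}\label{eqStress}
\sum_{e\in E}\varphi(fx_e)\,v_e=0 .
\end{equation}

\begin{lemma}\label{lmReal}
For any stress $\varphi$ of degree $p$, the weighted fan $|\varphi|=\sum_{\sigma\subset E,\,|\sigma|=p}\varphi(x_\sigma)[v_\sigma]$ is tropical.
\end{lemma}
\begin{proof}
By (\ref{eqBd}), $\partial|\varphi|$ is the sum, over $|\tau|=p-1$, of the cones $\langle v_\tau\rangle$ with coefficients $\bigl(\sum_{e\in E}\varphi(x_\tau x_e)v_e\bigr)\wedge v_\tau=0$.
\end{proof}

Now let $\Sigma$ be a simplicial fan whose rays are generated by some of the $v_e$. Its cones are regarded as subsets of $E$. A set $\mathcal U\subset\Sigma$ is \emph{open} if, together with any cone, it contains all larger cones of $\Sigma$. For example, the spanning cones form an open set. Let $N(\mathcal U)\subset R$ be the ideal spanned by the monomials whose support either belongs to $\mathcal U$ or does not belong to $\Sigma$. For $\mathcal U=\Sigma$, the next lemma is in \cite{Lee}.

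\begin{lemma}\label{lmExt}
Let $\mathcal U$ be open and $N=N(\mathcal U)$. Suppose that numbers $w_\sigma$ are given on the $p$-dimensional cones of $\mathcal U$ and are balanced at all its $(p-1)$-dimensional cones. Then there is a unique linear functional $\varphi$ on $N_p$ such that $\varphi(x_\sigma)=w_\sigma$ for the $p$-dimensional $\sigma\in\mathcal U$, and $\varphi$ vanishes on $\Theta N_{p-1}$ and on the monomials with support not in $\Sigma$.
\end{lemma}
\begin{proof}
We use descending induction on $s\le p-1$. Assume that $\varphi$ is defined on the monomials of $N_p$ with more than $s$ variables, and that (\ref{eqStress}) holds for the monomials $f\in N_{p-1}$ with more than $s$ variables. Let $\tau\in\mathcal U$ have dimension $s$ and real span $L$. For a monomial $f$ of degree $p-1$ with support $\tau$, the vector $u(f)=\sum_{e\notin\tau}\varphi(fx_e)v_e$ is defined.

Let $g$ be a monomial of degree $p-2$ with support $\tau$. By (\ref{eqStress}) for the monomials $gx_i$, $i\notin\tau$,
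$$\sum_{(i,j)\notin\tau\times\tau}\varphi(gx_ix_j)\,v_i\otimes v_j=\sum_{i\in\tau}v_i\otimes u(gx_i).$$
This tensor is symmetric, so it lies in $L\otimes L$. Hence $u(f)\in L$ whenever $f$ is not squarefree. For squarefree $f$ the same holds by the balancing assumption.

Write $u(f)=-\sum_{j\in\tau}c(f,j)v_j$. Equation (\ref{eqStress}) for $f$ holds exactly when $\varphi(fx_j)=c(f,j)$ for all $j\in\tau$. This prescribes $\varphi$ on all monomials of degree $p$ with support $\tau$. The prescription is consistent, because the symmetry of the tensor above gives $c(gx_i,j)=c(gx_j,i)$. For $f$ with support not in $\Sigma$, equation (\ref{eqStress}) is trivial.
\end{proof}

\subsection{The Ring $\mathfrak S_\vol$}
We identify a polytope $\Delta\subset V^*$ with its support function $h_\Delta(z)=\max_{\lambda\in\Delta}\re\lambda(z)$. Virtual polytopes become continuous, positively homogeneous, piecewise linear functions, taken modulo linear functions.

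A fan $\Sigma$ in a Euclidean space of dimension $d$ will be called \emph{simple} if it is the normal fan of a simple $d$-dimensional polytope. Let $(v_e)$ be its ray generators. Identify $x_e$ with the function that is linear on the cones of $\Sigma$, equals $1$ at $v_e$, and vanishes at the other generators. The ring $\PP(\Sigma)$ of continuous piecewise polynomial functions on $\Sigma$ is then $R/(x_\sigma\colon\sigma\notin\Sigma)$, and likewise for subfans. Put $A(\Sigma)=\PP(\Sigma)/(\Theta)$. We use the following standard facts; see \cite{McM,Br,Tim}.

\smallskip
$({\bf F}_1)$ The algebra $A(\Sigma)$ is spanned by the $x_\sigma$, $\sigma\in\Sigma$. There is an isomorphism $\deg\colon A^d(\Sigma)\to\R$ that equals $d!$ times the mixed volume on products of support functions. The pairings $A^k\times A^{d-k}\to\R$ given by $\deg(\xi\eta)$ are non-degenerate.

$({\bf F}_2)$ For $\tau\in\Sigma$, let $\Sigma/\tau$ be the fan formed by the cones containing $\tau$, taken modulo the span of $\tau$. It is simple, and $A(\Sigma/\tau)$ is the ring of piecewise polynomials on the closed star of $\tau$ modulo linear functions. Moreover, $\deg(x_\tau f)=|v_\tau|^{-1}\deg_{\Sigma/\tau}(f)$.

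$({\bf F}_3)$ If $\Delta$ has normal fan $\Sigma$ and $k\le d/2$, then multiplication by $h_\Delta^{d-2k}$ is injective on $A^k(\Sigma)$.

$({\bf F}_4)$ Given finitely many polyhedral cones, there is a simple fan in which each of them is a union of cones. The barycentric subdivision of a simple fan is simple.

\smallskip
By $({\bf F}_1)$ and $({\bf F}_4)$, $\mathfrak S_\vol$ is the union of the algebras $A(\Sigma)$ over the simple fans in $V$. An element $\xi\in A^k(\Sigma)$ defines a stress $\varphi_\xi(f)=\deg(\xi f)$ of degree $p=2n-k$. By $({\bf F}_2)$, $|\varphi_\xi|=\trop(\xi)$ for powers of polytopes, and hence for all $\xi$. Lemma \ref{lmExt} and the duality in $({\bf F}_1)$ give the following.

\begin{corollary}\label{corStress}
{\rm(1)} The map $\trop$ is a bijection from the degree $k$ part of $\mathfrak S_\vol$ onto the space of tropical fans of dimension $2n-k$.

{\rm(2)} Let $\xi\in A^k(\Sigma)$. If $\trop(\xi)$ has zero weights on an open set $\mathcal U\subset\Sigma$, then $\varphi_\xi$ vanishes on $N(\mathcal U)_{2n-k}$.
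\end{corollary}

Let $T=\trop(\xi)=\sum w_\sigma[v_\sigma]$, and let $h$ be piecewise linear on $\Sigma$. Put $hT=\trop(h\xi)$. If a linear form $\lambda$ agrees with $h$ on $\tau$, then the coefficient of $[v_\tau]$ in $hT$ is
$$\varphi_\xi\bigl(x_\tau(h-\lambda)\bigr)=\sum_{e\notin\tau}w_{\tau\cup e}\,(h-\lambda)(v_e).$$
This formula has the following consequences.

\smallskip
$({\bf F}_5)$ One has $\supp hT\subset\supp T$, and $hT=0$ if $h$ vanishes on $\supp T$. Let $[L]$ be a real subspace $L$ with weight $1$. Then $h[L]$ consists of the walls of $h|_L$, weighted by the jumps of the normal derivative.

\smallskip
In particular, $\ker\nu$ is an ideal. Finally, for $\xi$ of degree $n$, the definition of the pseudovolume \cite[\S1.4]{K24} reads
\begin{equation}\label{eqPseudo}
\pv(\xi)=\frac1{n!\,(2\pi)^n}\sum_K c(K)\,\alpha(K)\,w(K).
\end{equation}
Here $K$ runs over the cones of $\trop(\xi)$, $w(K)$ is the weight of $K$, and $\alpha(K)$ is its angle, normalized so that a subspace has angle $1$. Let $u_1,\dots,u_n$ be an orthonormal basis of the real orthogonal complement of $K$. The cosine $c(K)$ is
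$$c(K)=|{\det}_\R(u_1,\dots,u_n,iu_1,\dots,iu_n)|=|{\det}_\C(u_1,\dots,u_n)|^2 .$$
It vanishes exactly when $K$ is not spanning.

\section{Fans with a Small Projection}\label{proj}

\begin{proposition}\label{prProj}
Let $\pi\colon V\to W$ be a real linear surjection, $\dim W=d$, and $0\le j<d$. Let $\xi\in\mathfrak S_\vol$ be homogeneous, and suppose that $\pi(\supp\trop(\xi))$ has dimension at most $j$. Then $\xi$ lies in the ideal generated by the powers $\Delta^{d-j}$ of the polytopes $\Delta\subset\pi^*W^*$.
\end{proposition}

Put $T=\trop(\xi)$. By $({\bf F}_4)$, choose a simple fan $\Sigma'$ in $W$ in which $\pi(\supp T)$ is a union of cones. Then choose a simple fan $\Sigma$ in $V$ such that $\xi\in A(\Sigma)$ and each $\pi^{-1}\sigma$, $\sigma\in\Sigma'$, is a union of cones of $\Sigma$. We use the following notation:

$\bullet$ $y_i$, the standard generators of $\PP(\Sigma')$, pulled back to $V$;

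$\bullet$ $z$, a set of real linear forms on $V$ that restrict to coordinates on $\ker\pi$;

$\bullet$ $O_\sigma=\R[z,\,y_i\ (i\in\sigma)]$, the ring of polynomials on $\pi^{-1}\sigma$;

$\bullet$ $M_\sigma$, the ring of piecewise polynomials on the part of $\Sigma$ lying in $\pi^{-1}\sigma$.

\noindent
The cone $\pi^{-1}\sigma$ is convex, so $M_\sigma$ is the face ring of a triangulated ball or sphere. By Reisner's theorem \cite{Re} it is Cohen--Macaulay. The linear forms on $\pi^{-1}\sigma$ give a system of parameters. Hence $M_\sigma$ is a free graded $O_\sigma$-module of finite rank.

The next lemma is a case of the decomposition theorem for sheaves on fans \cite{BBFK,BL}. We give the argument in the form needed here.

\begin{lemma}\label{lmDec}
There is a finite family of homogeneous elements $b\in\PP(\Sigma)$, labelled by cones $\tau(b)\in\Sigma'$, such that for each $\sigma\in\Sigma'$:

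{\rm(i)} $b$ vanishes on $\pi^{-1}\sigma$ unless $\tau(b)\subset\sigma$;

{\rm(ii)} the elements $b$ with $\tau(b)\subset\sigma$ form a basis of $M_\sigma$ over $O_\sigma$.

\noindent
For such a family, $A(\Sigma)=\bigoplus_bA(\Sigma'/\tau(b))\,b$ as an $A(\Sigma')$-module.
\end{lemma}
\begin{proof}
We construct the elements with label $\sigma$ by induction on $\dim\sigma$. Let $M_\partial$ be the ring of piecewise polynomials on $\pi^{-1}(\partial\sigma)$; it is zero if $\sigma$ is the zero cone. Its elements are the compatible families of elements of the rings $M_\rho$, $\rho\subsetneq\sigma$. By (i) and (ii) for these faces,
$$M_\partial=\bigoplus_{\tau(b)\subsetneq\sigma}\bigl(O_\sigma/(y_{\sigma\setminus\tau(b)})\bigr)\,b .$$
So these $b$ give a basis of $M_\partial/\mathfrak mM_\partial$, where $\mathfrak m$ is the maximal graded ideal of $O_\sigma$.

The restriction $M_\sigma\to M_\partial$ is onto. Its kernel is spanned by the monomials whose supports are cones lying in $\pi^{-1}\sigma$ but not in $\pi^{-1}(\partial\sigma)$. We can therefore complete the elements $b$ with $\tau(b)\subsetneq\sigma$ to a basis of $M_\sigma/\mathfrak mM_\sigma$ by such monomials. Regard the new monomials as elements of $\PP(\Sigma)$ and give them the label $\sigma$. A monomial vanishes on every subfan that does not contain its support, which gives (i). The freeness of $M_\sigma$ gives (ii).

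Now take compatible families over all of $\Sigma'$. We find that $\PP(\Sigma)$ is the direct sum of the modules $\PP({\rm star}\,\tau(b))[z]\,b$. Factoring by the linear functions on $V$ and using $({\bf F}_2)$, we obtain the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prProj}]
The space $A^{d-j}(\Sigma')$ is spanned by powers of polytopes. So it suffices to show that $\xi$ belongs to the ideal $\mathfrak a=A^{d-j}(\Sigma')A(\Sigma)$. Let $\eta\in A(\Sigma)$ have degree complementary to that of $\xi$ and be orthogonal to $\mathfrak a$. By $({\bf F}_1)$, we need only prove that $\deg(\xi\eta)=0$.

Again by $({\bf F}_1)$, $A^{d-j}(\Sigma')\,\eta=0$. Write $\eta=\sum\eta_b\,b$ as in Lemma \ref{lmDec}, with homogeneous $\eta_b$. Fix $b$ with $\eta_b\ne0$ and put $\tau=\tau(b)$. The algebra $A(\Sigma'/\tau)$ is a quotient of $A(\Sigma')$, so $\eta_b$ is annihilated by all its elements of degree at least $d-j$. This algebra satisfies duality with top degree $d-|\tau|$. Hence the degree of $\eta_b$ exceeds $j-|\tau|$.

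By $({\bf F}_1)$, $\eta_b$ is a combination of monomials $y_\rho$ with $\rho\cap\tau=\emptyset$ and $|\rho\cup\tau|>j$. By (i), the function $y_\rho b$ vanishes on $\pi^{-1}\sigma$ whenever $\dim\sigma\le j$. Thus $\eta$ is represented by a piecewise polynomial that vanishes on $\supp T$. It is therefore represented by an element of $N(\mathcal U)$, where $\mathcal U$ is the open set of cones not contained in $\supp T$. Corollary \ref{corStress}~(2) gives $\deg(\xi\eta)=0$.
\end{proof}

\section{Ideals Generated by Bases}\label{ideals}

\subsection{Notation}
In this section $(v_e)_{e\in E}$ is a finite family of rank $r$ in a complex vector space. Zero vectors are allowed. Ranks and bases are taken over $\C$. As before, $R=\R[x_e\colon e\in E]$, but now $\Theta$ is an \emph{arbitrary} subspace of $R_1$.

$\bullet$ A \emph{flat} is a set $F=\{e\colon v_e\in H\}$, where $H$ is a complex subspace. We put $c(F)=r-{\rm rank}\,F$. The smallest flat is $Z=\{e\colon v_e=0\}$.

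$\bullet$ $X_F\subset R_1$ is the span of the $x_e$ with $e\notin F$, and $P_F$ is the ideal it generates.

$\bullet$ $I$ is the ideal generated by the $x_B$, where $B\subset E$ runs over the bases.

$\bullet$ For $e\notin Z$, the \emph{contraction} by $e$ is the same family taken modulo $\C v_e$. It has rank $r-1$. Its flats are the flats containing $e$, with the same $c(F)$. Its ideal of bases $I_e$ satisfies $x_eI_e\subset I\subset I_e$.

$\bullet$ A flat $F$ is \emph{full} if $X_Z\subset\Theta+X_F$.

\smallskip
Both propositions below are trivial for $r=0$. They are proved by induction on $r$ and, for fixed $r$, on $\dim R_1/\Theta$. If $X_Z\not\subset\Theta$, we choose
\begin{equation}\label{eqY}
y=\sum_{e\notin Z}t_ex_e,\qquad y\notin\Theta+X_F\ \text{ for every flat $F$ that is not full.}
\end{equation}
This is possible because only finitely many proper subspaces of $X_Z$ must be avoided. Taking $F=E$ shows that $y\notin\Theta$. So the induction hypothesis applies to $\Theta+\R y$.

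\subsection{The Ideal $I+(\Theta)$}
Decompositions of the following kind are known for $\Theta=0$ \cite{HV}, for products of ideals of linear forms \cite{CH}, and for fold products of linear forms \cite{BTX}. The use of a general linear form follows \cite{CH,DS}.

\begin{proposition}\label{prSum}
$I+(\Theta)=\bigcap_F\bigl(P_F^{c(F)}+(\Theta)\bigr)$, where $F$ runs over all flats.
\end{proposition}
\begin{proof}
A basis has at least $c(F)$ elements outside $F$, so the left side lies in the right side. If $r\ge1$ and $X_Z\subset\Theta$, the term $F=Z$ equals $(\Theta)$, and we are done.

Otherwise take $y$ from (\ref{eqY}), and let $f$ belong to the right side. By induction, $f\in I+(\Theta)+(y)$. So we may assume that $f=yg$. The image of $P_F$ in the polynomial ring $R/(\Theta)$ is generated by linear forms. Hence the order $\ord_F$ with respect to this ideal is additive on products.

If $F$ is not full, then $\ord_Fy=0$, so $\ord_Fg\ge c(F)$. If $F$ is full, then $\ord_F=\ord_Z$ and $\ord_Zy=1$, so $\ord_Fg\ge r-1$. Thus $\ord_Fg\ge c(F)$ for all $F\ne Z$. The induction hypothesis for contractions gives $g\in I_e+(\Theta)$ for each $e\notin Z$. Then $x_eg\in I+(\Theta)$ for these $e$, and so $yg\in I+(\Theta)$.
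\end{proof}

\subsection{The Ideal $I\cap(\Theta)$}
Let $F=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_a=E$ be flats, with $a=c(F)\ge1$. We call $F_i\setminus F_{i-1}$ the $i$-th \emph{layer}. For $\theta\in X_F$, let $\theta^{(i)}$ be the part of $\theta$ involving the variables of the $i$-th layer. Put
$$D(\theta_1,\dots,\theta_a)=\det\bigl(\theta_l^{(i)}\bigr)_{1\le i,l\le a},$$
where $i$ numbers the rows. The sum of the rows is $(\theta_1,\dots,\theta_a)$. Each monomial of $D$ contains one variable from each layer. Therefore the elements
\begin{equation}\label{eqDet}
x_B\,D(\theta_1,\dots,\theta_a),\qquad B\text{ a basis of }F,\quad\theta_l\in\Theta\cap X_F,
\end{equation}
lie in $I\cap(\Theta)$.

\begin{lemma}\label{lmCof}
Suppose that the rows of an $a\times(a-1)$ matrix over $R$ have zero sum modulo $(\Theta)$. Append a last column. Then the cofactors $C_1,\dots,C_a$ of its entries are congruent to each other modulo $(\Theta)$.
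\end{lemma}
\begin{proof}
The difference $C_i-C_j$ is the determinant obtained by putting $1$ and $-1$ in places $i$ and $j$ of the last column, and zeros elsewhere. The rows of this matrix have zero sum modulo $(\Theta)$.
\end{proof}

\begin{proposition}\label{prCap}
The ideal $I\cap(\Theta)$ is generated by $\Theta I$ and the elements {\rm(\ref{eqDet})}, taken for all such chains of flats.
\end{proposition}
\begin{proof}
Let $K\subset I\cap(\Theta)$ be the ideal with these generators, and let $r\ge1$. Suppose first that $X_Z\subset\Theta$. For a basis $b_1,\dots,b_r$, let $F_i$ be the flat spanned by $b_1,\dots,b_i$. Then $D(x_{b_1},\dots,x_{b_r})=x_{b_1}\cdots x_{b_r}$, so $K=I$.

Otherwise take $y$ from (\ref{eqY}). Multiplication by $x_e$ takes the listed generators for the contraction by $e$ into $K$. So, by induction,
\begin{equation}\label{eqInd}
x_e\bigl(I_e\cap(\Theta)\bigr)\subset K\qquad(e\notin Z).
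\end{equation}
Call $f\in R$ \emph{good} if there are $g\in R$ and $g_e\in I_e$, $e\notin Z$, such that
$$g_e-g\in(\Theta)\ \text{ for all }e\notin Z,\qquad f-\sum_{e\notin Z}t_ex_eg_e\in K .$$
The good elements form an ideal containing $K$. Suppose that a good element $f$ lies in $(\Theta)$. Then $yg\in(\Theta)$, so $g\in(\Theta)$, because this ideal is prime. Hence $g_e\in I_e\cap(\Theta)$, and $f\in K$ by (\ref{eqInd}).

It therefore suffices to show that every element of $I\cap(\Theta+\R y)R$ is good. By induction, we need only check the listed generators for $\Theta+\R y$. If $g\in I$, then $yg$ is good, with $g_e=g$. If $F$ is not full, then $(\Theta+\R y)\cap X_F=\Theta\cap X_F$, and the generators (\ref{eqDet}) lie in $K$.

Let $F$ be full. For $e\notin Z$ choose $x_e'\in X_F$ with $x_e-x_e'\in\Theta$, taking $x_e'=x_e$ if $e\notin F$. Put $y'=\sum t_ex_e'$. Then $(\Theta+\R y)\cap X_F=(\Theta\cap X_F)+\R y'$. The determinant is multilinear and alternating. So it remains to treat
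$$x_BD(y')=\sum_{e\notin Z}t_e\,x_BD(x_e'),$$
where $D(u)$ abbreviates $D(\theta_1,\dots,\theta_{a-1},u)$ and $\theta_l\in\Theta\cap X_F$.

Expand $D(u)=\sum_iu^{(i)}C_i$ along the last column. By Lemma \ref{lmCof}, $D(u)\equiv uC_1$ modulo $(\Theta)$. Put $g=x_BC_1$. For each $e\notin Z$ we must find $g_e\in I_e$ such that
\begin{equation}\label{eqGe}
g_e-g\in(\Theta),\qquad x_BD(x_e')-x_eg_e\in K .
\end{equation}

If $e$ lies in the $i$-th layer, then $D(x_e')=x_eC_i$. In this case we take $g_e=x_BC_i$, which lies in $I_e$.

If $e\in F\setminus Z$, choose $b\in B$ such that $(B\setminus b)\cup e$ is a basis of $F$. Put $g_e=x_{B\setminus b}D(x_b')$. Then $g_e\in I_e$, and $g_e\equiv x_{B\setminus b}x_bC_1=g$ modulo $(\Theta)$. Extend the chain of flats downwards by the flat $F'$ spanned by $B\setminus b$. The forms
$$\theta_1,\ \dots,\ \theta_{a-1},\ x_e-x_e',\ x_b-x_b'$$
lie in $\Theta\cap X_{F'}$. In their determinant, the row of the new layer $F\setminus F'$ is $(0,\dots,0,x_e,x_b)$. Expanding along this row, we find that the corresponding generator of $K$ equals
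$$\pm\,x_{B\setminus b}\bigl(x_bD(x_e')-x_eD(x_b')\bigr)=\pm\bigl(x_BD(x_e')-x_eg_e\bigr).$$
This proves (\ref{eqGe}).
\end{proof}

\section{Proofs of Theorems from \S\ref{intro}}\label{proofs}

\subsection{Theorem \ref{thmNum}}
If $\nu(\xi)=0$, then $\nu(\xi\eta)=0$ for all $\eta\in\mathcal S_{n-k}$. By (\ref{eqPseudo}), $\pv(\xi\eta)=0$, so $\xi\in J_\pv$.

Conversely, suppose that $\trop(\xi)$ has a spanning cone of nonzero weight. Let $z_0$ be a point of its relative interior and $L_0$ its real span. Since $\dim L_0=2n-k\ge n+1$, there is a real subspace $L\subset L_0$ of dimension $n+1$ that contains $z_0$ and spans $V$ over $\C$. Cut out $L$ in $L_0$ by real linear forms $\lambda_1,\dots,\lambda_{n-k-1}$, and put $\xi'=\xi\prod\max(\lambda_i,0)$.

By $({\bf F}_5)$, on some open cone $U\ni z_0$ the fan $\trop(\xi')$ coincides with $w[L]$, where $w\ne0$. Let $h$ be a piecewise linear function that vanishes outside $U$. Again by $({\bf F}_5)$, $\trop(h\xi')=w\,h[L]$. We will choose $h$ so that $\pv(h\xi')\ne0$.

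The space $\ell=L\cap iL$ is a complex line. Denote by $z^\ell$ the orthogonal projection of $z$ to $\ell$. An orthonormal basis $u_1,\dots,u_{n-1}$ of $L^\bot$ is a complex basis of $\ell^\bot$. So a wall $K\subset L$ of $h|_L$ with unit normal $u_K\in L$ has
$$c(K)=|{\det}_\C(u_1,\dots,u_{n-1},u_K)|^2=c_0\,|u_K^\ell|^2,$$
where $c_0>0$ depends only on $L$.

Let $j_K$ be the jump of the normal derivative of $h|_L$ across $K$, and let $\mu_K$ be the $n$-dimensional Lebesgue measure on $K$. As a distribution, the Hessian of $h|_L$ equals $\sum_Kj_K\,(u_K\otimes u_K)\,\mu_K$. Its trace along $\ell$ is the partial Laplacian
$$\nabla_\ell^2h=\sum_Kj_K\,|u_K^\ell|^2\,\mu_K .$$
Pair both sides with the Gaussian ${\rm e}^{-|z|^2/2}$, whose integral over $K$ is $(2\pi)^{n/2}\alpha(K)$. By (\ref{eqPseudo}), there are nonzero constants $c_1,c_2$, independent of $h$, such that
\begin{align*}
\pv(h\xi')&=c_1\int_Lh(z)\,\bigl(|z^\ell|^2-2\bigr)\,{\rm e}^{-|z|^2/2}\,dz\\
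&=c_2\int_{u\in L,\ |u|=1}h(u)\,\bigl((n+2)|u^\ell|^2-2\bigr)\,du .
\end{align*}
The second equality uses the homogeneity of $h$ and the identity
$$\int_0^\infty t^{n+3}{\rm e}^{-t^2/2}dt=(n+2)\int_0^\infty t^{n+1}{\rm e}^{-t^2/2}dt.$$

The function $(n+2)|u^\ell|^2-2$ is real analytic on the unit sphere of $L$, which is connected. It is positive at the points of $\ell$. Hence it is nonzero at some $u_0\in U\cap L$ with $|u_0|=1$. Choose real coordinates $s_1,\dots,s_{2n}$ on $V$ in which $u_0=(1,0,\dots,0)$, and put
$$h=\max\Bigl(0,\ s_1-M\max_{i\ge2}|s_i|\Bigr).$$
For large $M$, this function vanishes outside $U$, and the last integrand has constant sign and is not identically zero. So $\pv(h\xi')\ne0$, and $\xi\notin J_\pv$. The assertion on E-varieties follows from (\ref{eqK}). \qed

\begin{proof}[Proof of Corollary \ref{corNum}]
(1) A change of metric multiplies the chain $\trop(\xi)=|\varphi_\xi|$ by a positive constant.

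(2) Every cone of dimension $2n-1$ is spanning. So $\nu=\trop$ in degree $1$, and this map is injective on virtual polytopes.

(3) Let $\Sigma$ be the normal fan of $\Delta$, and put $\eta=h_\Delta^{n-2k}\xi\in A^{n-k}(\Sigma)$. By Theorem \ref{thmNum}, $\nu(\eta)=0$. Any spanning cone $\sigma\in\Sigma$ of dimension $2n-k$ has a spanning face $\tau$ of dimension $n$. By Corollary \ref{corStress}~(2), $\varphi_\eta$ vanishes on the multiples of $x_\tau$. So $\eta$ has zero image in $A(\Sigma/\tau)$, by $({\bf F}_1)$ and $({\bf F}_2)$. The fan $\Sigma/\tau$ is the normal fan of an $n$-dimensional face of $\Delta$. By $({\bf F}_3)$, the image of $\xi$ in $A(\Sigma/\tau)$ is also zero. Hence $\varphi_\xi(x_\sigma)=0$, and so $\nu(\xi)=0$.
\end{proof}

\subsection{Theorem \ref{thmRel}}

\subsubsection{Proof of Theorem \ref{thmRel} (1)}
Since $h_\Gamma=\max(h_{\Delta_1},h_{\Delta_2})$, an element (a) is zero as a piecewise polynomial. Conversely, any element of $J_\vol$ lies in the kernel of $R/(\Theta)\to A(\Sigma)$ for some simple fan $\Sigma$. By $({\bf F}_4)$, we may take $\Sigma$ to be a barycentric subdivision. This kernel is then generated by the products $x_ex_{e'}$ with $\{e,e'\}\notin\Sigma$. Write $x_e-x_{e'}=h_{\Delta_1}-h_{\Delta_2}$. The functions $x_e,x_{e'}$ are nonnegative and have zero product. Hence $x_e=h_\Gamma-h_{\Delta_2}$ and $x_{e'}=h_\Gamma-h_{\Delta_1}$, so $x_ex_{e'}$ is an element (a).

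\subsubsection{Proof of Theorem \ref{thmRel} (2)}
Let $\dim_\C\Delta=m$. Let $H\subset V$ be the complex subspace of codimension $m$ annihilated by $\Delta-\Delta$. The tangent space of an $(m+1)$-dimensional face of $\Delta$ lies in the $m$-dimensional complex annihilator of $H$. So it contains a complex line $\C\lambda$, and the normal cone of the face lies in $\{\lambda=0\}$. By $({\bf F}_5)$, we obtain the following.

\smallskip
$(*)$ Each cone of the tropical fan of a multiple of $\Delta^{m+1}$ lies in a complex hyperplane containing $H$.

\smallskip
In particular, the elements (b) belong to $\ker\nu$.

Conversely, let $\xi\in A^k(\Sigma)$ satisfy $\nu(\xi)=0$, and put $p=2n-k$. We apply \S\ref{ideals} to the ray generators of $\Sigma$ and to the space $\Theta$ of the forms $\theta_\lambda$. If $\mathcal U$ is the set of spanning cones, then $I\subset N(\mathcal U)$. By Corollary \ref{corStress}~(2), $\varphi_\xi$ vanishes on $(I+(\Theta))_p$. In finite dimension, the annihilator of an intersection is the sum of the annihilators. So Proposition \ref{prSum} gives
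$$\varphi_\xi=\sum_{F\ne E}\varphi_F,$$
where $\varphi_F$ is a stress that vanishes on $(P_F^{c(F)})_p$. By Lemma \ref{lmReal} and Corollary \ref{corStress}~(1), $\xi=\sum\xi_F$, where $\xi_F\in\mathfrak S_\vol$ and $\trop(\xi_F)=|\varphi_F|$.

Fix $F$. Put $m=c(F)$, and let $H$ be the complex span of the $v_e$, $e\in F$. If $\varphi_F(x_\sigma)\ne0$, then at most $m-1$ of the vectors $v_e$, $e\in\sigma$, lie outside $H$. So the projection of $\supp|\varphi_F|$ to $V/H$ has dimension at most $m-1$. Apply Proposition \ref{prProj} with $d=2m$ and $j=m-1$. It shows that $\xi_F$ lies in the ideal generated by the powers $\Delta^{m+1}$ of polytopes in the annihilator of $H$. These polytopes have $\dim_\C\Delta\le m$, so these powers are multiples of elements (b).

\subsubsection{Generators of $J_\pv$}
In degrees below $n$, $J_\pv$ coincides with $\ker\nu$ by Theorem \ref{thmNum}. In degrees above $n$, both ideals contain everything. In degree $n$, $J_\pv$ is the kernel of $\pv$. This kernel contains that of $\nu$. It is spanned by the elements (c), because the powers $\Delta^n$ span $\mathcal S_n$. Together with statement (2), this proves the first assertion of the theorem.

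\subsubsection{Proof of Theorem \ref{thmRel} (3)}
The elements (b) with $\dim_\C\Delta>m$ have degree greater than $m+1$. So we must show that some $\Delta^{m+1}$ with $\dim_\C\Delta\le m$ lies outside the ideal of $\mathfrak S_\vol$ generated by the elements (b) with $\dim_\C\Delta<m$.

Restriction of piecewise polynomials from $\C^n$ to $\C^m$ gives a retraction of the polytope ring of $\C^n$ onto that of $\C^m$. It projects polytopes, and so does not increase $\dim_\C$. We may therefore assume that $V=\C^m$. Then the powers $\Delta^{m+1}$ with $\dim_\C\Delta\le m$ span the degree $m+1$ part of $\mathfrak S_\vol$, which is the space of tropical fans of dimension $m-1$. We construct a nonzero linear map on this space that vanishes on the ideal in question.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis, and let $H_i=\C\varepsilon_1+\dots+\C\varepsilon_i$. For a tropical fan $T$ of dimension $m-1$, put
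$$\rho(T)=\partial_{H_0}\cdots\partial_{H_{m-2}}\bigl(T_{H_{m-1}}\bigr)\in{\textstyle\bigwedge^{m-1}}V .$$
Consider $T=\sum[u_1,\dots,u_{m-1}]$, where $u_i$ runs over $\{\varepsilon_i,\varepsilon_m,-\varepsilon_i-\varepsilon_m\}$. Each triple has zero sum, so $T$ is tropical by (\ref{eqBd}). We have $T_{H_{m-1}}=[\varepsilon_1,\dots,\varepsilon_{m-1}]$, and hence $\rho(T)\ne0$.

Now let $\xi\in A^{m+1}(\Sigma)$ be a multiple of an element (b) with $\dim_\C\Delta<m$. Then the subspace $H$ in $(*)$ is nonzero. Choose $i_0$ such that $H$ meets $H_{i_0}\setminus H_{i_0-1}$. Divide the rays of $\Sigma$ into the layers $\{e\colon v_e\in H_i\setminus H_{i-1}\}$. For real linear forms $\lambda_1,\dots,\lambda_{m-1}$, apply Lemma \ref{lmCof} to the $m\times(m-1)$ matrix $(\theta_{\lambda_l}^{(i)})$. The computation (\ref{eqIter}) gives
$$(\lambda_1\wedge\dots\wedge\lambda_{m-1})\bigl(\rho(\trop\xi)\bigr)=\pm\varphi_\xi(C_m)=\pm\varphi_\xi(C_{i_0}).$$
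Each monomial of $C_{i_0}$ has one variable from every layer except the layer $i_0$. The corresponding vectors, together with $H$, span $V$ over $\C$. So $C_{i_0}\in N(\mathcal U)$, where $\mathcal U$ is the open set of cones that lie in no complex hyperplane containing $H$. By $(*)$ and Corollary \ref{corStress}~(2), $\varphi_\xi(C_{i_0})=0$. Thus $\rho(\trop\xi)=0$. \qed

\subsection{Theorem \ref{thmBal}}
Put $p=2n-k$. Let $\tau$ and $H_0\subset\dots\subset H_a$ be as in $({\bf B}_a)$. Let $\lambda_1,\dots,\lambda_a$ be real linear forms that vanish on $H_0$. Form the determinant $D=D(\theta_{\lambda_1},\dots,\theta_{\lambda_a})$ with respect to the layers $\{e\colon v_e\in H_i\setminus H_{i-1}\}$. If a functional $\varphi$ satisfies $\varphi(x_\sigma)=w_\sigma$ for all spanning sets $\sigma$ of size $p$, then
\begin{equation}\label{eqPair}
\varphi(x_\tau D)=(\lambda_1\wedge\dots\wedge\lambda_a)(r_\tau).
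\end{equation}

\subsubsection{Necessity}
Let $T=\nu(\xi)$. By Lemma \ref{lmInv}, we may check the conditions on a simple fan $\Sigma$ with $\xi\in A(\Sigma)$. Every cone containing a spanning cone is spanning, so $({\bf B}_0)$ follows from the balancing of $\trop(\xi)$. Since $D\in(\Theta)$, formula (\ref{eqPair}) for $\varphi=\varphi_\xi$ gives $({\bf B}_a)$.

\subsubsection{Sufficiency}
Let $T=\sum w_\sigma[v_\sigma]\ne0$ satisfy the conditions on a simplicial fan $\Sigma$. Let $(v_e)_{e\in E}$ consist of the ray generators of $\Sigma$ and, under new indices, their multiples by $\sqrt{-1}$. The new indices belong to no cone of $\Sigma$. Their purpose is to make the real span of every flat equal to its complex span. Thus, if a flat $F$ spans $H_0$, then $\theta_\lambda\in X_F$ exactly when $\lambda$ vanishes on $H_0$.

Let $\mathcal U$ be the set of spanning cones of $\Sigma$. By $({\bf B}_0)$ and Lemma \ref{lmExt}, the numbers $w_\sigma$ extend to a functional on $N(\mathcal U)_p$. Let $\varphi$ be its restriction to $I_p$. It vanishes on $\Theta I_{p-1}$ and on the monomials with support not in $\Sigma$.

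We claim that $\varphi$ vanishes on $(I\cap(\Theta))_p$. By Proposition \ref{prCap}, it suffices to prove that $\varphi(gD)=0$, where $x_BD$ is an element (\ref{eqDet}) and $g$ is a monomial of degree $p-a$ divisible by $x_B$. Let $\tau$ be the support of $g$. We argue by descending induction on $|\tau|$. There are four cases.

(i) $\tau$ meets some layer, say the $i$-th. Add all the other rows of $D$ to the $i$-th row and expand along it. This writes $D$ as a sum of terms $\pm\theta_lM_l$, where each monomial of $M_l$ has a variable from every layer except the $i$-th. So $gM_l\in I$, and $gD\in\Theta I$.

(ii) $\tau\notin\Sigma$. Then no monomial of $gD$ has support in $\Sigma$.

(iii) $\tau\in\Sigma$, $\tau\subset F$, and $g=x_\tau$. Since $B\subset\tau$, the complex span of $\tau$ is that of $F$. So $\varphi(gD)=0$ by (\ref{eqPair}) and $({\bf B}_a)$.

(iv) $\tau\in\Sigma$, $\tau\subset F$, and $g=g'x_b$, where $g'$ also has support $\tau$. The generators of $\tau$ are independent over $\R$. So there is a form $\lambda$ with $\theta_\lambda=x_b+\sum_{e\notin\tau}\lambda(v_e)x_e$. Since $g'D\in I$,
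$$\varphi(gD)=-\sum_{e\notin\tau}\lambda(v_e)\,\varphi(g'x_eD).$$
The right side vanishes by induction.

The claim is proved. It allows us to extend $\varphi$ to $(I+(\Theta))_p$ by zero on $(\Theta)_p$, and then arbitrarily to $R_p$. The result is a stress $\tilde\varphi$. By Lemma \ref{lmReal} and Corollary \ref{corStress}~(1), $|\tilde\varphi|=\trop(\xi)$ for some $\xi\in\mathcal S_k$. The spanning part of $|\tilde\varphi|$ is the sum of the terms $\varphi(x_\sigma)[v_\sigma]$ with $x_\sigma\in I_p$, and this sum is $T$. Hence $\nu(\xi)=T$.

The last assertion of the theorem follows from Theorem \ref{thmNum} and (\ref{eqK}). \qed

\begin{thebibliography}{BBFK}

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002), 1--41.

\bibitem[BL]{BL} P.~Bressler, V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. 135 (2003), 245--278.

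\bibitem[Br]{Br} M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J. 49 (1997), 1--32.

\bibitem[BTX]{BTX} R.~Burity, \c S.~Toh\v aneanu, Y.~Xie, \emph{Ideals generated by $a$-fold products of linear forms have linear graded free resolution}, arXiv:2004.07430.

\bibitem[CH]{CH} A.~Conca, J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem[DS]{DS} H.~Derksen, J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004), 104--123.

\bibitem[Est]{Est} A.~Esterov, \emph{Tropical varieties with polynomial weights and corner loci of piecewise polynomials}, Mosc. Math. J. 12 (2012), 55--76.

\bibitem[FS]{FS} W.~Fulton, B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[HV]{HV} J.~Herzog, M.~Vladoiu, \emph{Monomial ideals with primary components given by powers of monomial prime ideals}, arXiv:1310.3409.

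\bibitem[K14a]{K14a} B.~Kazarnovskii, \emph{On the action of the complex Monge--Amp\`ere operator on piecewise linear functions}, Funct. Anal. Appl. 48 (2014), 15--23.

\bibitem[K14b]{K14b} B.~Kazarnovskii, \emph{Action of the complex Monge--Amp\`ere operator on piecewise-linear functions and exponential tropical varieties}, Izv. Math. 78 (2014); arXiv:1212.5503.

\bibitem[K22]{K22} B.~Kazarnovskii, \emph{The quasi-algebraic ring of conditions of $\C^n$}, Izv. Math. 86 (2022), 169--202.

\bibitem[K24]{K24} B.~Kazarnovskii, \emph{On the exponential algebraic geometry}, arXiv:2406.17203; Russian Math. Surveys 80 (2025), 1--49. Numbering follows the arXiv version.

\bibitem[KKE]{KKE} B.~Kazarnovskii, A.~Khovanskii, A.~Esterov, \emph{Newton polytopes and tropical geometry}, Russian Math. Surveys 76 (2021), 91--175.

\bibitem[Lee]{Lee} C.~W.~Lee, \emph{P.L.-spheres, convex polytopes, and stress}, Discrete Comput. Geom. 15 (1996), 389--421.

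\bibitem[McM]{McM} P.~McMullen, \emph{On simple polytopes}, Invent. Math. 113 (1993), 419--444.

\bibitem[Re]{Re} G.~Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. 21 (1976), 30--49.

\bibitem[Sil]{Sil} J.~Silipo, \emph{Kazarnovskii mixed pseudovolume}, arXiv:1910.03099.

\bibitem[Tim]{Tim} V.~Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys 54 (1999), 381--426.

\end{thebibliography}
\end{document}
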